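\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sojourns without the double-sum conditions]{Sojourns of Gaussian related fields without the double-sum conditions, and a converse to Berman's theorem}
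\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a continuous centred Gaussian field, or a pointwise maximum of such fields. We show that the tail of its sojourn time above a high level $u$ equals the normal tail times a Berman functional of the whole field, up to an explicit relative error. Nothing is assumed about the local behaviour of the variance or the correlation. The approximation holds down to conditional probabilities $e^{-o(u)}$, and this range is optimal. For stationary fields we prove that the conditional sojourn time has a scale if and only if the volume of canonical balls is doubling, and that a limit law forces this volume to vary regularly. For isotropic fields in dimension $d\ge3$, and under a mild condition for $d\le2$, a limit law exists if and only if $1-r$ varies regularly with positive index, where $r$ is the correlation function.
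\end{abstract}
\maketitle

\section{Introduction \& First Result}

Write $|A|$ for the Lebesgue measure of $A\subset\R^d$. Let $E\subset\R^d$ be a compact set whose non-empty relatively open subsets have positive measure. For a random field $X$ on $E$ with continuous paths put
$$L_u=|\{t\in E:X(t)>u\}|,\qquad M=\max_{t\in E}X(t).$$
D\c{e}bicki, Hashorva, Liu and Michna \cite{DHLM} ask whether there are a scale $v(u)>0$ and a survival function $\bar F$ such that
\begin{equation}\label{lim}
\lim_{u\to\infty}\pk{L_u>v(u)z\mid M>u}=\bar F(z),\qquad z\ge0 .
\end{equation}

For a stationary Gaussian process with correlation function $r$, Berman \cite{Ber82,Ber92} showed that the answer is positive if $1-r$ varies regularly at $0$ with positive index. Non-stationary processes and trends are treated in \cite{DHPM,DLM}. The main theorem of \cite{DHLM} derives \eqref{lim} from three conditions on a system of blocks in $E$:
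\begin{itemize}
\item[A1)] exceedances outside the blocks are negligible;
\item[A2)] a limit of the form \eqref{lim} holds uniformly over the blocks;
\item[A3)] the double sum of joint exceedance probabilities is negligible.
\end{itemize}
The limiting Berman functions are studied in \cite{DHM22}. The method has since been extended to vector-valued fields \cite{DHM25} and to other path functionals \cite{INS}. These results give sufficient conditions, and each starts from a postulated local scaling limit.

We remove A1)--A3) for the fields
\begin{equation}\label{class}
X(t)=\max_{\theta\in\Theta}G(t,\theta),\qquad t\in E,
\end{equation}
where $\Theta$ is a compact metric space and $G$ is a centred Gaussian field on $T=E\times\Theta$ with continuous paths. This class contains the three families examined in \cite{DHLM}: Gaussian random fields (GRF's), chi-processes and, after rescaling, fractional Brownian queues. Let $\Psi$ and $\varphi$ be the tail and the density of the standard normal law. Define
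\begin{equation}\label{Bdef}
\MB_u(x)=\int_\R\pk{\big|\{t\in E:uX(t)-u^2/2>z\}\big|>x}e^z\,dz,\qquad
\kappa(u)=\inf\Big\{\ln N+u\max_{i\le N}\E\sup_{T_i}G\Big\},
\end{equation}
where the infimum is over all finite covers $T=T_1\cup\dots\cup T_N$ by non-empty sets.

\begin{theo}\label{main}
Let $X$ be given by \eqref{class} with $\max_T\Var G=1$. Then $\kappa(u)=o(u)$ as $u\to\infty$, and for all $u\ge1$ and $0\le x<|E|$
\begin{equation}\label{rel}
\left|\frac{\pk{L_u>x}}{\Psi(u)\MB_u(x)}-1\right|\le\frac{52}{u}\big(2\kappa(u)-\ln\MB_u(x)\big).
\end{equation}
Moreover,
\begin{equation}\label{kol}
\sup_{x\ge0}\left|\pk{L_u>x\mid M>u}-\frac{\MB_u(x)}{\MB_u(0)}\right|\le\frac{208\,\kappa(u)+20}{u}.
\end{equation}
In particular, \eqref{lim} holds if and only if $\MB_u(v(u)z)/\MB_u(0)\to\bar F(z)$ for all $z\ge0$.
\end{theo}

Thus the whole of $E$ may be treated as one block, whether or not a local limit exists. If the covering numbers of $T$ in the $L^2$-metric of $G$ grow polynomially, Dudley's bound gives $\kappa(u)=O(\ln u)$, and the error in \eqref{kol} is $O(u^{-1}\ln u)$.

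Inequality \eqref{rel} reaches well beyond the scale $v(u)$. It gives
\begin{equation}\label{moddev}
\pk{L_u>x_u}\sim\Psi(u)\MB_u(x_u)\qquad\text{whenever }\ \ln\MB_u(x_u)=o(u).
\end{equation}
This range is optimal, see Section \ref{s.sharp}.

For $x=0$ the qualitative relation $\pk{M>u}\sim\Psi(u)\E e^{uM-u^2/2}$ is due to Lifshits \cite{Lif}. Homogeneous functionals on blocks with a local limit were treated in \cite{DHL}. For unit variance $\MB_u(0)$ is a Wills functional \cite{Vit}, and quantities of the type $\kappa$ occur in Mourtada's estimates for it \cite{Mou}. Our proof combines Stein's method with the projection on a convex set and the change of variables behind Steiner's formula. Stein's method and projections were combined earlier, for intrinsic volumes, in \cite{GNP,GN}. Unlike the criterion in \cite{DHLM}, Theorem \ref{main} needs the Gaussian structure \eqref{class}.

Since Theorem \ref{main} assumes no regularity, it can be used to find out which regularity is \emph{necessary} for \eqref{lim}. This is our second contribution, Theorems \ref{tight}--\ref{iso}.

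The paper is organised as follows. Section \ref{s.ber} describes the functional $\MB_u$. Section \ref{s.ex} treats stationary fields, domains that depend on $u$, and optimality. Section \ref{s.aux} states four lemmas, which are proved in Section \ref{s.app}. The remaining proofs are in Section \ref{s.pr}.

\section{Berman-type functionals}\label{s.ber}

Call $\Gamma:C(T)\to\R$ \emph{admissible} if it is non-decreasing and $\Gamma(af+b)=a\Gamma(f)+b$ for all $a>0$, $b\in\R$. Such a functional is $1$-Lipschitz in the uniform norm. Our main example is the quantile
$$\Gamma_x(f)=\sup\Big\{z:\big|\{t\in E:\max_\theta f(t,\theta)>z\}\big|>x\Big\},\qquad0\le x<|E|.$$
Let $\ME$ be a unit exponential variable independent of everything else, and set
$$Z_u(t)=e^{uX(t)-u^2/2},\qquad\MH(u)=\E\max_EZ_u,\qquad d\QQ_u=\frac{\max_EZ_u}{\MH(u)}\,d\PP .$$
Put $\ell_u(y)=|\{t\in E:u(M-X(t))<y\}|$, and let $\nu_u$ be the law of $\ell_u(\ME)$ under $\QQ_u$. Note that $\MH(u)\ge1$ when $\max_T\Var G=1$.

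\begin{lem}\label{basic}
(i) For $0\le x<|E|$ we have $\{L_u>x\}=\{\Gamma_x(G)>u\}$ and $\MB_u(x)=\E e^{u\Gamma_x(G)-u^2/2}$. Also $\Gamma_0(G)=M$ and $\MB_u(0)=\MH(u)$.

(ii) $\nu_u((x,\infty))=\MB_u(x)/\MB_u(0)$ for $x\ge0$.

(iii) For integers $k\ge1$ and bounded measurable $\psi$,
\begin{align}
m_k(u)\coloneqq\MH(u)\int x^k\nu_u(dx)&=\int_{E^k}\E\min_{i\le k}Z_u(t_i)\,dt_1\cdots dt_k,\label{mom}\\
\MH(u)\int x\psi(x)\nu_u(dx)&=\int_E\E\Big[Z_u(s)\,\psi\big(|\{t\in E:Z_u(t)>e^{-\ME}Z_u(s)\}|\big)\Big]ds.\label{bias}
\end{align}
\end{lem}

Identity \eqref{bias} is the size-biasing that underlies Berman's method \cite{Ber92}.

\section{Applications and examples}\label{s.ex}

\subsection{Sojourns of stationary GRF's}\label{s.stat}
Let $X(t)$, $t\in\R^d$, be a centred stationary GRF with continuous paths, unit variance and correlation function $r$. Let $E=\prod_{i=1}^d[0,T_i]$ with $T_i>0$, and assume that $r(t)<1$ for $t\in(E-E)\setminus\{0\}$. Put
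$$\rho(t)=\sqrt{2(1-r(t))},\qquad D_\ve=\{t\in E-E:\rho(t)\le\ve\},\qquad V(\ve)=|D_\ve|.$$
We first determine when the sojourn time has a scale at all.

\begin{theo}\label{tight}
The following are equivalent.
\begin{itemize}
\item[(a)] There are $v(u)>0$ and $K>1$ with $\liminf_{u\to\infty}\pk{v(u)<L_u\le Kv(u)\mid M>u}>0$.
\item[(b)] $\limsup_{\ve\downarrow0}V(2\ve)/V(\ve)<\infty$.
\item[(c)] $\lim_{K\to\infty}\liminf_{u\to\infty}\pk{K^{-1}<L_u/V(1/u)\le K\mid M>u}=1$.
\end{itemize}
\end{theo}

We say that \eqref{lim} holds \emph{non-trivially} if it holds with some $v$ and some $\bar F$ that is not constant on $(0,\infty)$.

\begin{theo}\label{conv}
If \eqref{lim} holds non-trivially, then $V$ varies regularly at $0$ with an index $\gamma\in[d,\infty)$, and $v(u)\sim cV(1/u)$ for some $c>0$. Moreover, $\bar F(0+)=1$ and $\bar F(\infty)=0$.
\end{theo}

\begin{theo}\label{iso}
Let $r(t)=r_0(\|t\|)$, which is no restriction when $d=1$. Assume one of the following:
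\begin{itemize}
\item[(I)] $d\ge3$;
\item[(II)] $r_0$ is monotone near $0$;
\item[(III)] $d=1$ and $1-r_0(s)=O(s^\beta)$ as $s\downarrow0$ for some $\beta>1$.
\end{itemize}
Then \eqref{lim} holds non-trivially if and only if $1-r_0$ varies regularly at $0$ with an index $\alpha\in(0,2]$. In that case one can take $v(u)=b_u^d$, where $b_u\to0$ and $u^2(1-r_0(b_u))\to1$, and
$$\bar F(z)=\frac{\E[S^{-1};S>z]}{\E S^{-1}},\qquad S=\big|\{t\in\R^d:\sqrt2B_\alpha(t)-\|t\|^\alpha+\ME>0\}\big|.$$
Here $B_\alpha$ is the continuous centred GRF with $B_\alpha(0)=0$ and $\Var(B_\alpha(t)-B_\alpha(s))=\|t-s\|^\alpha$.
\end{theo}

The new part of Theorem \ref{iso} is necessity. Sufficiency is Berman's theorem for $d=1$; for fields compare \cite{DHLM,DHM25}. We include its short proof.

\begin{remark}
1) Let $d=1$. By P\'olya's criterion, $|t|^{1/2}(1+\epsilon\sin\ln|t|)$ with small $\epsilon>0$ and $(\ln|t|)^{-2}$ each agree near $0$ with $1-r(t)$ for some stationary Gaussian process. Both processes have continuous paths. For the first, (c) holds but no scaling gives a non-trivial limit. For the second, even (a) fails.

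2) We do not know whether Theorem \ref{iso} holds for $d\le2$ without (II) or (III). Theorems \ref{tight} and \ref{conv} need neither these conditions nor isotropy.
\end{remark}

\subsection{Chi-processes, queues and varying domains}
In \cite{DHLM} the domain may depend on $u$. The bounds \eqref{rel} and \eqref{kol} are non-asymptotic, so they allow this, but they are informative only for domains of size $e^{o(u)}$. Decay of correlations permits much larger ones.

\begin{prop}\label{long}
Let $G$ be a continuous centred Gaussian field on $\R^d\times\Theta$, stationary in $t$, with maximal variance $1$ and
$$\limsup_{\|t\|\to\infty}\ \max_{\theta,\theta'}\Cov(G(0,\theta),G(t,\theta'))\le0 .$$
Let $E=E_u=\prod_i[0,T_{i,u}]$, where $T_{i,u}>0$ and $N_u\coloneqq\prod_i\lceil T_{i,u}\rceil\le e^{\beta u^2/2}$ for some $\beta\in(0,1)$. Then there is a constant $C$ such that, uniformly in $0\le x<|E_u|$,
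$$\left|\frac{\pk{L_u>x}}{\Psi(u)\MB_u(x)}-1\right|\le o(1)+\frac Cu\ln\frac{\MB_u(0)}{\MB_u(x)},\qquad u\to\infty .$$
The left side of \eqref{kol} tends to $0$.
\end{prop}

A chi-process corresponds to $G(t,\theta)=\sum_i\theta_iX_i(t)$ with $\theta$ in the unit sphere. For the queue $Q(t)=\sup_{s\ge t}(B_\alpha(s)-B_\alpha(t)-c(s-t))$ with $\alpha<2$ and $c>0$, take $\Theta=[0,\infty]$ and
$$G(t,\theta)=\frac{B_\alpha(t+\theta)-B_\alpha(t)}{\sigma(1+c\theta)},\qquad G(t,\infty)=0,\qquad\sigma=\max_{\theta\ge0}\frac{\theta^{\alpha/2}}{1+c\theta}.$$
By self-similarity, $\{t:Q(ut)>u\}$ has the law of $\{t:X(t)>u^{1-\alpha/2}/\sigma\}$. The covariance condition holds because the variance vanishes as $\theta\to\infty$ and increments of bounded length decorrelate. The range $\beta<1$ is the full range of horizons in \cite{DHLM}.

\subsection{Optimality of the range}\label{s.sharp}
Let $X(t)=\xi_1\cos t+\xi_2\sin t$ on $E=[0,2\pi]$, with $\xi$ standard normal in $\R^2$. For $x<\pi$ we have $\Gamma_x(X)=c\|\xi\|$, where $c=\cos(x/2)$. Hence, as $u\to\infty$ and $c\to1$,
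$$\pk{L_u>x}=e^{-u^2/(2c^2)},\qquad\MB_u(x)\sim\sqrt{2\pi}\,u\,e^{-u^2(1-c^2)/2}.$$
Fix any $a>0$ and choose $x_u$ with $1-c^2=2a/u$. Then $\ln\MB_u(x_u)\sim-au$, while
$$\frac{\pk{L_u>x_u}}{\Psi(u)\MB_u(x_u)}\sim e^{-u^2(1/c-c)^2/2}\to e^{-2a^2}\ne1 .$$

\section{Auxiliary lemmas}\label{s.aux}

We use the following classical facts about a centred Gaussian field $Y$ with continuous paths on a compact set and variances at most $\sigma^2$. Fact (G2) is from \cite{Vit} and (G4) from \cite{Bor}. For the others see \cite{AT,Led}.
\begin{itemize}
\item[(G1)] If $\eta$ is centred and jointly Gaussian with $Y$, then under $e^{\eta-\Var\eta/2}d\PP$ the field $Y$ has the law of $Y+\Cov(Y(\cdot),\eta)$.
\item[(G2)] $\E\exp\sup(Y-\frac12\Var Y)\le\exp\E\sup Y$. Hence $\E e^{a\sup Y}\le e^{a^2\sigma^2/2+a\E\sup Y}$ for $a>0$.
\item[(G3)] $\pk{\sup Y\le\E\sup Y-a}\le e^{-a^2/(2\sigma^2)}$ for $a>0$.
\item[(G4)] Let $\pk{Y\in A}=\Psi(z)$. If $A'$ contains $A+g$ for all $g$ of Cameron--Martin norm at most $a$, then $\pk{Y\in A'}\ge\Psi(z-a)$. Each such $g$ satisfies $|g(t)-g(s)|\le a\|Y(t)-Y(s)\|_2$.
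\item[(G5)] $\E\sup\{Y(t)-Y(s):\|Y(t)-Y(s)\|_2\le\delta\}\le C\int_0^\delta\sqrt{\ln N(\ve)}\,d\ve$, where $N(\ve)$ is the covering number in the $L^2$-metric and $C$ is absolute.
\end{itemize}
Below, $c$ and $C$ are positive constants that do not depend on $u$ and may change from line to line.

For $b\ge0$ define the penalised maximum and its exponential moment by
$$M_b=\sup_\mu\Big\{\int G\,d\mu+\frac b2\Big(1-\Var\int G\,d\mu\Big)\Big\},\qquad\MW(a,b)=\E e^{aM_b-a^2/2},$$
where $\mu$ runs over the finitely supported probability measures on $T$. In the next two lemmas $T$ is any compact metric space and $G$ is a continuous centred Gaussian field with $\Var G\le1$. The first lemma is the core of Theorem \ref{main}. It applies equally to sojourns under other measures and to Parisian functionals.

\begin{lem}\label{key}
Let $\Gamma$ be admissible, $u\ge1$, $0<\lambda\le u$ and $B=\E e^{u\Gamma(G)-u^2/2}$. Then
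$$\left|\frac{\pk{\Gamma(G)>u}}{\Psi(u)B}-1\right|\le\frac{13\Lambda}{\lambda},\qquad\Lambda=\ln\frac{\max\{\MW(u,2\lambda),\MW(u+\lambda,2\lambda)\}}{B}.$$
\end{lem}

\begin{lem}\label{cover}
If $0<2b\le a\le2u$, then $\ln\MW(a,b)\le2\kappa(u)$.
\end{lem}

The last two lemmas are in the setting of Section \ref{s.stat}. There $\rho$ is subadditive and the Euclidean diameter of $D_\ve$ tends to $0$ with $\ve$. So $D_\ve+D_{\ve'}\subset D_{\ve+\ve'}$ for small $\ve,\ve'$. Let $E^\zeta$ be the set of points of $E$ within distance $\zeta$ of its boundary.

\begin{lem}\label{geom}
(i) For $0<h<u$,
$$\QQ_u\big\{\exists\tau\in E\ \forall t\in E:\ X(\tau)-X(t)\ge h\rho^2(t-\tau)/2\big\}\ge\MH(u-h)/\MH(u).$$
In particular, $\MH$ is non-decreasing.

(ii) For all $\ve,u>0$, the set $E$ is covered by at most $C/V(\ve)$ translates of $D_{2\ve}$, and
$$\MH(u)\le CV(\ve)^{-1}\exp\big(u\,\E\sup\nolimits_{D_{2\ve}}X\big).$$

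(iii) $\lim_{\zeta\downarrow0}\limsup_{u\to\infty}\E\sup_{E^\zeta}Z_u/\MH(u)=0$.

(iv) Fix $y_0>0$ and $0<\zeta\le\min_iT_i$. Put $\ve_u=\sqrt{2y_0}/u$ and
$$\Pi(u)=\pk{X(t)-X(0)\le u\rho^2(t)/2+y_0/u\ \text{ for all }t\in[-\zeta,\zeta]^d}.$$
Then for large $u$
$$\zeta^d\,\Pi(u)\le\MH(2u)V(\ve_u),\qquad u\,\E\sup\nolimits_{D_{2\ve_u}}X\le C\big(1+\sqrt{-\ln\Pi(u)}\big).$$
\end{lem}

\begin{lem}\label{moments}
Assume (b) of Theorem \ref{tight}.

(i) $m_{k+1}(u)\le C_kV(1/u)^k$ for all $k\ge1$ and $u>0$.

(ii) There is a function $\Xi:(0,\infty)\to(0,\infty)$ such that for each $q>1$, all $k\ge k_0(q)$ and all $u>0$
$$q^{-1}\,\Xi(qu)\le m_{k+1}(u\sqrt k)^{1/k}\le q\,\Xi(u/q).$$
\end{lem}

\section{Proofs}\label{s.pr}

\subsection{Proof of Theorem \ref{main}}
Cover $T$ by finitely many sets of diameter at most $\delta$. Since $G$ is centred, $\E\sup_{T_i}G$ is at most the expected modulus of continuity of $G$ at $\delta$. This tends to $0$ with $\delta$ by dominated convergence. Hence $\kappa(u)=o(u)$.

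Apply Lemma \ref{key} with $\Gamma=\Gamma_x$ and $\lambda=u/4$. By Lemmas \ref{basic}(i) and \ref{cover}, $\Lambda\le2\kappa(u)-\ln\MB_u(x)$. This proves \eqref{rel}.

For \eqref{kol} we may assume $x<|E|$. Put $b=\MB_u(x)/\MB_u(0)\in(0,1]$ and $\epsilon=104\kappa(u)/u$. As $\MB_u(0)\ge1$, inequality \eqref{rel} yields
$$\left|\frac{\pk{L_u>x}}{\Psi(u)\MB_u(0)}-b\right|\le\epsilon+\frac{52}u\,b\ln\frac1b\le\epsilon+\frac{20}u,\qquad\left|\frac{\pk{M>u}}{\Psi(u)\MB_u(0)}-1\right|\le\epsilon .$$
By the second bound, $\pk{L_u>x\mid M>u}$ differs from the first fraction by at most $\epsilon$. \qed

\subsection{Proof of Lemma \ref{basic}}
The function $z\mapsto|\{t\in E:X(t)>z\}|$ is non-increasing and right-continuous. So it exceeds $x$ exactly when $z<\Gamma_x(G)$, which gives (i). Next,
$$\MB_u(x)/\MH(u)=\E_{\QQ_u}e^{-u(M-\Gamma_x(G))}=\QQ_u\{\Gamma_x(G)>M-\ME/u\}=\QQ_u\{\ell_u(\ME)>x\},$$
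which is (ii). By (ii) and \eqref{Bdef}, on $(0,\infty)$ we have $\MH(u)\nu_u(dx)=\int_0^\infty\pk{|\{t\in E:Z_u(t)>z\}|\in dx}dz$. Fubini's theorem now gives \eqref{mom}. With the substitution $z=e^{-y}Z_u(s)$ it gives \eqref{bias}. \qed

\subsection{Proof of Theorem \ref{tight}}
By \eqref{kol} and Lemma \ref{basic}(ii), we may replace the conditional law of $L_u$ by $\nu_u$, here and in the next two proofs. Clearly (c) implies (a).

\medskip\noindent\underline{\it (a) implies (b).} We show by isoperimetry that (a) bounds $\Pi(u)$ from below. This leads to a recursion for the growth of $\MH$.

\emph{Step 1: choice of constants.} Let $\nu_u((v,Kv])\ge\delta>0$ for large $u$, where $v=v(u)$. The set $J=\{y>0:v<\ell_u(y)\le Kv\}$ is a random interval, and $\E_{\QQ_u}\int_Je^{-y}dy\ge\delta$. Put $y_0=\ln(4/\delta)$ and $\eta=\delta/12$.

With $\QQ_u$-probability at least $\delta/2$ we have $\int_Je^{-y}dy\ge\delta/2$. In that case $J\cap(0,y_0)$ has length at least $3\eta$, so it contains two consecutive multiples of $\eta$. Hence there is a non-random $y=y(u)\in(0,y_0)$ with
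\begin{equation}\label{ev1}
\QQ_u\{v<\ell_u(y),\ \ell_u(y+\eta)\le Kv\}\ge3\delta_1,\qquad\delta_1\coloneqq\delta\eta/(6y_0).
\end{equation}
By Lemma \ref{geom}(iii) we can fix $\zeta\in(0,\min_iT_i]$ such that for large $u$
\begin{equation}\label{ev2}
\QQ_u\{\sup\nolimits_{E^\zeta}X\ge M-y_0/u\}\le e^{y_0}\,\E\sup\nolimits_{E^\zeta}Z_u/\MH(u)\le\delta_1 .
\end{equation}
Define $\Pi$ with these $y_0$ and $\zeta$.

\emph{Step 2: isoperimetry.} We claim that for large $u$ and $0<h<u$,
\begin{equation}\label{claim}
\ln\MH(u)-\ln\MH(u-h)\le\delta_1\quad\text{implies}\quad-\ln\Pi(u)\le Cu/h .
\end{equation}
Let $\Omega\subset C(E)$ be the set of paths that lie in the events of \eqref{ev1} and Lemma \ref{geom}(i), but not in that of \eqref{ev2}. Under the hypothesis of \eqref{claim}, $\QQ_u(\Omega)\ge\delta_1$. For $s\in E$ let $d\PP_s=Z_u(s)d\PP$ and
$$A_s=\Omega\cap\{u(M-X(s))<y\},\qquad A_s'=\big\{|\{t\in E:X(t)\ge X(s)\}|\le Kv\big\}.$$
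For a fixed path, the points $s$ for which $A'_s$ occurs form an increasing union of superlevel sets of measure at most $Kv$. Therefore
$$\int_E\PP_s(A_s')ds\le Kv\,\MH(u),\qquad\int_E\PP_s(A_s)ds\ge e^{-y_0}\MH(u)\,\E_{\QQ_u}[\ell_u(y);\Omega]\ge\delta_1e^{-y_0}v\,\MH(u).$$
So some $s$ satisfies $\PP_s(A_s)>0$ and $\PP_s(A_s')\le C_0\PP_s(A_s)$, where $C_0=Ke^{y_0}/\delta_1$. As $A_s$ is non-empty, $s\notin E^\zeta$. Thus $s+[-\zeta,\zeta]^d\subset E$, and (G1) gives $\PP_s(A_s)\le\Pi(u)$.

Take $f\in A_s$ and put $\phi=u(\max f-f)$. There is $\tau$ with $\rho(t-\tau)\le\sqrt{2\phi(t)/(uh)}$ for all $t\in E$. Let $g$ have Cameron--Martin norm at most
$$a=(\sqrt{y_0+\eta}-\sqrt{y_0})\sqrt{h/(2u)} .$$
If $(f+g)(t)\ge(f+g)(s)$, then
$$\phi(t)-\phi(s)\le ua\rho(t-s)\le a\sqrt{2u/h}\,\big(\sqrt{\phi(t)}+\sqrt{\phi(s)}\big).$$
Hence $\sqrt{\phi(t)}<\sqrt y+\sqrt{y_0+\eta}-\sqrt{y_0}\le\sqrt{y+\eta}$. Since $\ell_u(y+\eta)\le Kv$ on $\Omega$, this shows that $f+g\in A'_s$.

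We may assume $\PP_s(A_s)=\Psi(z)$ with $z$ finite. Under $\PP_s$ the field is a deterministic shift of $X$, so (G4) gives $\Psi(z-a)\le C_0\Psi(z)$. Since $\varphi(w)/\Psi(w)\ge w$, we get $a(z-a)\le\ln C_0$. So $z\le C\sqrt{u/h}$, and \eqref{claim} follows.

\emph{Step 3: the recursion.} Let $a_j=\ln\MH(2^{j+1})-\ln\MH(2^j)\ge0$. Divide $[2^j,2^{j+1}]$ into $\lfloor a_j/\delta_1\rfloor+1$ equal intervals. On one of them, say $[u_j-h,u_j]$, the increment of $\ln\MH$ is at most $\delta_1$. By \eqref{claim}, $-\ln\Pi(u_j)\le C(1+a_j)$ for all $j\ge j_0$.

Apply Lemma \ref{geom}(ii) with $\ve=\ve_{u_j}$, and then both parts of Lemma \ref{geom}(iv) at $u_j$. For $k\ge2$ we obtain
$$\ln\MH(2^{j+k+1})\le\ln\MH(2u_j)+C(1+a_j)+C2^k\sqrt{1+a_j}.$$
As $2u_j\le2^{j+2}$, there is $C_1\ge1$, independent of $j$ and $k$, such that
\begin{equation}\label{rec}
a_{j+2}+\dots+a_{j+k}\le C_1(a_j+4^k),\qquad j\ge j_0,\ k\ge2 .
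\end{equation}
Fix $k\ge2C_1+1$. For each $j\ge j_0$, some $j'\in[j+2,j+k]$ has $a_{j'}\le(a_j+4^k)/2$. Iteration gives $j_0<j_1<\cdots$ with gaps at most $k$ and $a_{j_n}\le\max(a_{j_0},4^k)$. Every large $j$ lies in some $[j_n+2,j_n+k+1]$. So \eqref{rec}, with $k+1$ in place of $k$, shows that $(a_j)$ is bounded.

It follows that $\MH(2u)\le C\MH(u)$ and $\Pi(u_j)\ge c$. Lemma \ref{geom}(ii) and (iv) now give $c\le\MH(2^j)V(\ve_{u_j})\le C$. Since $V$ is monotone and $\ve_{u_j}\asymp2^{-j}$, we obtain (b).

\medskip\noindent\underline{\it (b) implies (c).} We have $m_1=|E|$. By the Cauchy--Schwarz inequality and Lemma \ref{moments}(i),
\begin{equation}\label{ui}
\MH(u)\ge\frac{|E|^2}{m_2(u)}\ge\frac c{V(1/u)},\qquad\int x^k\nu_u(dx)\le C_kV(1/u)^k,\quad k\ge1 .
\end{equation}
This controls the upper tail of $\nu_u$.

For the lower tail fix $\delta\in(0,1)$ and $\zeta>0$. Cover $E$ by sets $t_i+D_{2/u}$, $i\le N$, with $N\le C/V(1/u)\le C\MH(u)$. Let $\omega_i$ be the supremum of $u(X(t)-X(s))$ over $s,t\in t_i+D_{3/u}$ with $\rho(t-s)\le\delta/u$. Put $x=V(\delta/u)/2$. By (b), $x\ge c_\delta V(1/u)$.

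Suppose that $M$ is attained at $\tau\in(t_i+D_{2/u})\setminus E^\zeta$. For large $u$, the set $\tau+D_{\delta/u}$ lies in $E\cap(t_i+D_{3/u})$, so $u\Gamma_x(X)\ge uM-\omega_i$. Therefore
\begin{equation}\label{low}
\MH(u)-\MB_u(x)\le\E\sup_{E^\zeta}Z_u+\sum_{i\le N}\E\Big[\min(1,\omega_i)\sup_{t_i+D_{3/u}}Z_u\Big].
\end{equation}
Put $\eta_i=u\sup_{t_i+D_{3/u}}(X-X(t_i))$. Under $Z_u(t_i)d\PP$ the field $u(X-X(t_i))$ acquires the drift $-u^2\rho^2(\cdot-t_i)/2$, which changes $\omega_i$ by at most $3\delta$. So the $i$th summand is at most $(\E e^{2\eta_i})^{1/2}(\E\omega_i+3\delta)^{1/2}$.

Let $\ve\le1$. Points of $D_{3/u}$ at mutual $\rho$-distance greater than $\ve/u$ are the centres of disjoint translates of $D_{\ve/(2u)}$ inside $D_{4/u}$. By (b) there are at most $C\ve^{-C}$ of them. Now (G5) and (G2) show, uniformly in large $u$, that $\E e^{2\eta_i}\le C$ and that $\E\omega_i\to0$ as $\delta\to0$. Divide \eqref{low} by $\MH(u)$ and use Lemma \ref{geom}(iii). This shows that $\limsup_u\nu_u((0,x])$ is arbitrarily small when $\delta$ is small. \qed

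\subsection{Proof of Theorem \ref{conv}}
Since $\bar F$ is not constant on $(0,\infty)$, (a) holds with a constant multiple of $v$. So (b) and (c) hold too. Together, (a) and (c) force $v(u)\asymp V(1/u)$. Hence the image of $\nu_u$ under $x\mapsto x/v(u)$ converges to a probability law on $(0,\infty)$, and by \eqref{ui} all its moments converge. Write $m=m_2$. Dividing \eqref{mom} by $m_1=|E|$, we find constants $c,c_k>0$ with
\begin{equation}\label{equiv}
v(u)\sim c\,m(u),\qquad m_{k+1}(u)^{1/k}\sim c_k\,m(u),\quad k\ge1 .
\end{equation}

Let $U(\ve)$ be the measure of $\{(s,t)\in E^2:\rho(t-s)\le\ve\}$. Then $U(\ve)\le|E|V(\ve)$, and $U(\ve)\sim|E|V(\ve)$ as $\ve\to0$. By (G1), $\E\min(Z_u(s),Z_u(t))=2\Psi(u\rho(t-s)/2)$. Thus
$$m(u)=\int2\Psi(u\ve/2)\,dU(\ve),\qquad-m'(u)=\int\ve\,\varphi(u\ve/2)\,dU(\ve).$$
By (b), for large $u$,
\begin{equation}\label{lip}
m(u)\asymp V(1/u),\qquad0\le-um'(u)\le C_2m(u).
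\end{equation}

Fix a rational $a>0$ and $q>1$. Choose $k,k'\ge k_0(q)$ with $k'/k=a$. The function $\Xi$ in Lemma \ref{moments}(ii) is the same for $k$ and $k'$. Eliminating it gives
$$q^{-2}m_{k+1}(q^2u)^{1/k}\le m_{k'+1}(\sqrt a\,u)^{1/k'}\le q^2m_{k+1}(u/q^2)^{1/k}.$$
By \eqref{equiv} and \eqref{lip}, all limit points of $m(\sqrt a\,u)/m(u)$ lie within a factor $q^{2+2C_2}$ of $c_k/c_{k'}$. Since $q>1$ is arbitrary, this ratio has a finite positive limit. By \eqref{lip} the same holds for all real $a>0$. So $m$ varies regularly at infinity, with index $-\gamma$, say. From $\rho(nt)\le n\rho(t)$ we get $\rho(t)\ge c\|t\|$ near $0$. Hence $V(\ve)\le C\ve^d$ and $\gamma\ge d$.

Since $-m'$ is monotone, the monotone density theorem gives $-um'(u)\sim\gamma m(u)$. As a function of $u^2$, $-m'$ is a Laplace transform. Karamata's Tauberian theorem therefore gives $U_1(\ve)\coloneqq\int_0^\ve s\,dU(s)\sim c\,\ve\,m(1/\ve)$ as $\ve\to0$. By Karamata's theorem on integrals,
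$$U(\ve)=\frac{U_1(\ve)}\ve+\int_0^\ve\frac{U_1(s)}{s^2}ds\sim\Big(1+\frac1\gamma\Big)\frac{U_1(\ve)}\ve .$$
For these three theorems see \cite[Sections 1.5, 1.7]{BGT}. Thus $V(\ve)\sim c\,m(1/\ve)$, and \eqref{equiv} completes the proof. \qed

\subsection{Proof of Theorem \ref{iso}}
Write $\rho(t)=\rho_0(\|t\|)$.

\medskip\noindent\underline{\it Necessity.} Let $b(\ve)$ be the radius of the Euclidean ball of measure $V(\ve)$. By Theorem \ref{conv}, $b$ varies regularly at $0$ with index $2/\alpha$, where $\alpha=2d/\gamma\in(0,2]$. Under (II), $\rho_0$ is near $0$ the generalised inverse of $b$. It therefore varies regularly with index $\alpha/2$ \cite[Thm 1.5.12]{BGT}.

Under (I) or (III) we first show that for some $s_0>0$
\begin{equation}\label{quasi}
\rho_0(s)\le C\rho_0(s'),\qquad0\le s\le s'\le s_0 .
\end{equation}
Under (I), restrict $r$ to $\R^3$. Bochner's theorem gives a probability measure $\mu$ with
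\begin{equation}\label{sch}
r_0(s)=\int_{[0,\infty)}\frac{\sin sw}{sw}\,\mu(dw).
\end{equation}
Since $1-z^{-1}\sin z\asymp\min(1,z^2)$, this implies \eqref{quasi}.

Under (III), $V(\ve)\ge c\ve^{2/\beta}$. So $\gamma<2$ and $\alpha>1$. Fix $n$ with $(2n)^\gamma<n^2$. For small $\ve$ let $a=\max D_\ve$, and let $A$ be the sum of $n$ copies of $D_\ve$. Raikov's inequality \cite{Rai} states that $|A_1+A_2|\ge\min(a,|A_1|+|A_2|)$ for non-empty compact subsets of $\R/a\mathbb Z$. So $A$ modulo $a$ has measure at least $\min(a,nV(\ve)/2)$. As $A+ja\subset D_{2n\ve}$ for $|j|\le n$,
$$V(2n\ve)\ge(2n+1)\min(a,nV(\ve)/2).$$
But $V(2n\ve)<n^2V(\ve)$ for small $\ve$. So the minimum is $a$, and the compact set $A$ covers $\R/a\mathbb Z$. Since $A\subset[-na,na]$, every $s\in[0,a]$ lies in some $A+ja$ with $|j|\le n+1$. Hence $\rho_0(s)\le(2n+1)\ve$ on $[0,a]$. The choice $\ve=\rho_0(s')$ gives \eqref{quasi}.

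Decrease $s_0$ so that $s_0\le\min_iT_i$, and put $g_\ve(t)=\rho(b(\ve)t)/\ve$ for $\|t\|\le s_0/b(\ve)$. For each $z>0$, as $\ve\to0$,
\begin{equation}\label{distr}
|\{g_\ve\le z\}|=V(z\ve)/b(\ve)^d\to|\{t:\|t\|^{\alpha/2}\le z\}| .
\end{equation}
By \eqref{quasi} and \eqref{distr}, for each $R>0$ and all small $\ve$,
$$g_\ve(t)\le CR^{\alpha/2}\ \text{ if }\|t\|\le R,\qquad g_\ve(t)\ge cR^{\alpha/2}\ \text{ if }\|t\|\ge R,$$
with $c,C$ independent of $R$. Also $|g_\ve(t)-g_\ve(t')|\le g_\ve(t-t')$. By the Arzel\`a--Ascoli theorem, every sequence $\ve\to0$ has a subsequence along which $g_\ve$ converges locally uniformly to a radial function $g$. It satisfies $g(t)\asymp\|t\|^{\alpha/2}$ and
\begin{equation}\label{exact}
|\{g\le z\}|=|\{t:\|t\|^{\alpha/2}\le z\}|,\qquad z>0 .
\end{equation}

The function $g$ is $C^1$ away from $0$. Under (I), $g^2$ is a limit of variograms, so $e^{-g^2}$ is an isotropic correlation function. It has a representation \eqref{sch}, whose integrand has $s$-derivative bounded by $2/s$. Under (III), the spectral representation of $r$ gives
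$$|g^2(t+h)-2g^2(t)+g^2(t-h)|\le2g^2(h)\le C|h|^\alpha .$$
Since $\alpha>1$, the dyadic difference quotients of $g^2$ converge uniformly, so $g^2$ is $C^1$.

If the radial derivative of $g$ vanished at some $t\ne0$, then $\eta^{-1}|\{|g-g(t)|\le\eta\}|\to\infty$ as $\eta\to0$. This contradicts \eqref{exact}. So $g$ is strictly increasing in $\|t\|$, and \eqref{exact} gives $g(t)=\|t\|^{\alpha/2}$. Thus $g_\ve(t)\to\|t\|^{\alpha/2}$ locally uniformly. For $s\to0$ choose $\ve$ with $b(\ve)\sim s$. We get $\rho_0(zs)/\rho_0(s)\to z^{\alpha/2}$ for all $z>0$.

\medskip\noindent\underline{\it Sufficiency.} Now $V$ varies regularly and $V(1/u)\asymp v(u)=b_u^d$. By (c) and \eqref{ui}, the images of $\nu_u$ under $x\mapsto x/v(u)$ are tight in $(0,\infty)$ as $u\to\infty$, and uniformly integrable. By \eqref{bias} and (G1), their size-biased versions are the laws of
$$\big|\{t\in(E-s)/b_u:\ Y_u(t)+\ME>0\}\big|,\qquad Y_u(t)=u\big(X(s+b_ut)-X(s)\big)-u^2\big(1-r(b_ut)\big),$$
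with $s$ uniform on $E$.

Fix an interior point $s$. The finite-dimensional laws of $Y_u$ converge to those of $\sqrt2B_\alpha(t)-\|t\|^\alpha$. The $k$th moment of the part of the above volume in $\{\|t\|\le R\}$ is the integral of $\E\min(1,e^{Y_u(t_1)},\dots,e^{Y_u(t_k)})$, so it converges. The remaining part has mean $\int2\Psi(u\rho(b_ut)/2)dt$, taken over $t\in(E-s)/b_u$ with $\|t\|>R$. By Potter's bounds \cite[Thm 1.5.6]{BGT}, $u\rho(b_ut)\ge c\|t\|^{\alpha/4}$ there, so this mean is uniformly small for large $R$. The same estimate holds for the limit field.

Hence the size-biased laws converge to the law of $S$. This identifies every limit point of the rescaled $\nu_u$ as the law with tail $\bar F$. Given $B_\alpha$, the variable $S$ is finite and strictly increasing in $\ME$. So $\bar F$ is continuous, and \eqref{lim} holds for all $z\ge0$. \qed

\subsection{Proof of Proposition \ref{long}}
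Fix a small $\epsilon\in(0,1/4)$ with $\sqrt\beta<1-\epsilon$. Choose an integer $l$ such that all covariances at lags $\|t\|_\infty\ge l$ are at most $\epsilon$. Let $\lambda=\epsilon u$, $b=2\lambda$ and $a\in\{u,u+\lambda\}$. We shall show that
$$\MB_u(0)\ge cN_u,\qquad\MW(a,b)\le N_ue^{o(u)}.$$
The first assertion then follows from Lemma \ref{key}, and the second follows as in the proof of \eqref{kol}.

\emph{Lower bound.} Choose $\theta_0$ with $\Var G(0,\theta_0)=1$. Let $G_i=G(t_i,\theta_0)$, where $t_i$ runs over $l\mathbb Z^d\cap E_u$. The number of these points lies between $l^{-d}N_u$ and $2^dN_u$. By (G1),
$$\MB_u(0)\ge\sum_i\E\big[e^{uG_i-u^2/2};\,G_j<G_i\text{ for all }j\ne i\big]\ge\sum_i\pk{\max_jG_j-G_i<(1-\epsilon)u}.$$
Since $\sqrt\beta<1-\epsilon$, the union bound shows that these probabilities tend to $1$ uniformly.

\emph{Upper bound.} Moving mass $p$ of $\mu$ from one point to another changes $\Var\int Gd\mu$ by at most $4p$. Moving it from a point where $G<M-2b$ to a maximum point therefore increases the expression that defines $M_b$. So we may restrict $\mu$ to $\{G\ge M-2b\}$.

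Suppose that $\{t\in E_u:X(t)\ge M-2b\}$ has $\|\cdot\|_\infty$-diameter less than $l$. It then lies in one of $N_u$ fixed cubes of side $l+1$, and $M_b$ is at most the penalised maximum over that cube. By stationarity, Lemma \ref{cover} and $\kappa(u)=o(u)$ for one cube, this case contributes at most $N_ue^{o(u)}$ to $\MW(a,b)$.

Otherwise $M_b\le M+b/2\le M'+3b$, where $M'$ is the maximum of $(G(t,\theta)+G(t',\theta'))/2$ over $t,t'\in E_u$ with $\|t-t'\|_\infty\ge l$ and all $\theta,\theta'$. Applying (G2) to each pair of unit cubes gives
$$\E e^{wM'}\le N_u^2\,e^{w^2(1+\epsilon)/4+Cw},\qquad w>0 .$$
Take $w=2(1-\delta)a$ with $\delta=(1-\beta)/2$, and use $\E e^{aM'}\le(\E e^{wM'})^{a/w}$. This case then contributes at most
$$N_u\exp\Big(\frac{\delta\beta}{1-\delta}\,\frac{u^2}2-(\delta-\epsilon)\frac{a^2}2+3ab+Ca\Big).$$
As $\beta/(1-\delta)<1$, this is $o(N_u)$ if $\epsilon$ is small enough. \qed

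\section{Appendix}\label{s.app}

\noindent\textbf{Proof of Lemma \ref{key}.}
\underline{\it Reduction to finite dimension.} Let $(\phi_j)$ be a finite partition of unity on $T$, with $\phi_j$ supported in the ball of radius $1/n$ about $s_j$. Put $G_n=\sum_j\phi_jG(s_j)$. Then $\Gamma(G_n)\to\Gamma(G)$ and $|\Gamma(G_n)|\le\sup|G|$. Restricting $\mu$ to the points $s_j$ can only decrease $\MW$. So the inequality for all $G_n$ implies it for $G$ whenever $u$ is not an atom of $\Gamma(G)$. It then follows for all $u$ by right-continuity.

We may therefore write $G(s_j)=\langle x_j,\xi\rangle$ and $\Gamma(G)=f(\xi)$, with $\xi$ a standard normal vector. The convex hull $\mathcal K$ of the $x_j$ lies in the unit ball, and
$$M_b(\xi)=\max_{z\in\mathcal K}\big\{\langle z,\xi\rangle+b(1-\|z\|^2)/2\big\}.$$
The function $f$ is positively homogeneous, and $f(\xi+z)-f(\xi)\le\max_j\langle x_j,z\rangle$. So $f$ is Lipschitz, and almost everywhere $\nabla f\in\mathcal K$ and $\langle\nabla f,\xi\rangle=f$. The set $\{f=u\}$ meets each ray at most once, so it is null. Let $d\QQ=B^{-1}e^{uf-u^2/2}d\PP$.

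\underline{\it A vector field.} Let $y=y(\xi)$ be the maximiser in $M_\lambda(\xi)$. It is the projection of $\xi/\lambda$ on $\mathcal K$, and it is the gradient of the convex function $M_\lambda$. So $y$ is $1/\lambda$-Lipschitz, and almost everywhere its Jacobian matrix $J$ is symmetric with eigenvalues in $[0,1/\lambda]$.

Put $q=(1-\|y\|^2)/2\ge0$ and $\Delta=M_{2\lambda}-f$. Testing $M_{2\lambda}$ with $y$ gives $\Delta\ge M_\lambda-f+\lambda q$. The expression maximised in $M_\lambda$ is $\lambda$-strongly concave in $z$. Evaluating it at $z=\nabla f$, we get
$$M_\lambda-f\ge\frac\lambda2\big(1-\|\nabla f\|^2\big)+\frac\lambda2\|\nabla f-y\|^2=\lambda\big(1-\langle\nabla f,y\rangle\big)-\lambda q .$$
In particular $M_\lambda\ge f$. Since $\langle y,\xi\rangle=M_\lambda-\lambda q$, it follows that
\begin{equation}\label{point}
0\le1-\langle\nabla f,y\rangle\le\Delta/\lambda,\qquad|\langle y,\xi\rangle-f|\le\Delta .
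\end{equation}
By Jensen's inequality,
\begin{equation}\label{J1}
u\,\E_\QQ\Delta\le\ln\E_\QQ e^{u\Delta}=\ln\big(\MW(u,2\lambda)/B\big)\le\Lambda .
\end{equation}

The map $\xi\mapsto\xi'=\xi+\lambda y(\xi)$ is Lipschitz. It is injective because $y$ is monotone. Testing with $y$ gives $M_{2\lambda}(\xi')\ge\langle y,\xi\rangle+\lambda$. Since $\|y\|\le1$,
$$(u+\lambda)M_{2\lambda}(\xi')-\frac{(u+\lambda)^2}2-\frac{\|\xi'\|^2}2\ge u\langle y,\xi\rangle-\frac{u^2}2-\frac{\|\xi\|^2}2 .$$
Also $\det(I+\lambda J)\ge2^{\lambda\dv y}$, because $1+z\ge2^z$ on $[0,1]$. Changing variables and using \eqref{point}, we obtain
$$\MW(u+\lambda,2\lambda)\ge\E\big[2^{\lambda\dv y}e^{u\langle y,\xi\rangle-u^2/2}\big]\ge B\,\E_\QQ\big[2^{\lambda\dv y}e^{-u\Delta}\big].$$
Note that $\dv y\ge0$. Jensen's inequality and \eqref{J1} now give
\begin{equation}\label{J2}
\E_\QQ|\dv y|\le\frac{2\Lambda}{\lambda\ln2}.
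\end{equation}

\underline{\it Stein's equation.} Put
$$\chi(w)=\Psi(u)e^{uw-u^2/2},\qquad h(w)=\mathbb I(w>u)-\chi(w),\qquad g(w)=\frac{\Psi(u)\Psi(w-u)-\Psi(\max(w,u))}{\varphi(w)} .$$
Then $g$ is continuous and $g'(w)-wg(w)=h(w)$ for $w\ne u$.

Let $R=\Psi/\varphi$. For $w\le u$ we have $g(w)=-\chi(w)R(u-w)$. For $w=u+s$ with $s>0$, log-concavity of $\Psi$ gives $\Psi(u+s)\le2\Psi(u)\Psi(s)$. In both cases $|g(w)|\le\chi(w)R(|w-u|)$. For $s\ge0$ we have $R(s)\le1.26$ and $sR(s)\le1$. Further, $1/\chi(u)\le\sqrt{2\pi}(u+1/u)\le5.1u$, so $|h|\le5.1u\chi$. Altogether,
\begin{equation}\label{gb}
|g|\le1.26\,\chi,\qquad|g'|\le8u\,\chi .
\end{equation}

Gaussian integration by parts gives $\E[g'(f)\langle\nabla f,y\rangle]=\E[g(f)(\langle y,\xi\rangle-\dv y)]$. Therefore
$$\pk{f>u}-\Psi(u)B=\E h(f)=\E\big[g'(f)(1-\langle\nabla f,y\rangle)\big]+\E\big[g(f)(\langle y,\xi\rangle-f-\dv y)\big].$$
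Since $\chi(f)d\PP=\Psi(u)B\,d\QQ$, the bounds \eqref{point}--\eqref{gb} show that the relative error is at most
$$\frac{8\Lambda}\lambda+1.26\Big(\frac\Lambda u+\frac{2\Lambda}{\lambda\ln2}\Big)\le\frac{13\Lambda}\lambda .$$
This proves the lemma. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{cover}.}
Let $Y(s,s')=(G(s)+G(s'))/2$. The $\mu\otimes\mu$-average of $Y$ is $\int Gd\mu$. The average of $\Var Y$ is at most $(1+\Var\int Gd\mu)/2$. Hence $M_b\le\max\{Y+b(1-\Var Y)\}$. As $b\le a/2$ and $\Var Y\le1$,
$$aM_b-a^2/2\le\max_{T\times T}\{aY-\Var(aY)/2\}.$$
Apply (G2) on each $T_i\times T_j$ and sum. This gives $\MW(a,b)\le N^2\exp(a\max_i\E\sup_{T_i}G)$, and the claim follows from $a\le2u$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{geom}.}
\underline{\it Ad (i).} Take distinct points $t_1,t_2,\dots$ dense in $E$. Write $X_i=X(t_i)$ and $r_{ij}=r(t_i-t_j)$. For $i\le n$ let $A_{n,i}=\{X_i-X_j\ge h(1-r_{ij})\text{ for all }j\le n\}$. These events are disjoint. Using (G1) twice,
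$$\E\Big[\max_{j\le n}Z_u(t_j);\bigcup_iA_{n,i}\Big]=\sum_{i\le n}\pk{X_i-X_j+(u-h)(1-r_{ij})\ge0\text{ for all }j\le n}=\E\max_{j\le n}Z_{u-h}(t_j).$$
By compactness and continuity, a path that lies in $\bigcup_iA_{n,i}$ for infinitely many $n$ lies in the event in (i). The reverse Fatou lemma gives the claim.

\underline{\it Ad (ii).} Take a maximal family of disjoint sets $t_i+D_\ve$ with $t_i\in E$. They lie in $E+E-E$, so there are at most $3^d|E|/V(\ve)$ of them. The sets $t_i+D_{2\ve}$ cover $E$. Apply (G2) on each of these and sum.

\underline{\it Ad (iii).} The set $E^\zeta$ is a union of $2d$ slabs. Given one slab $A$, the box $E$ contains $n=\lfloor\min_iT_i/(2\zeta)\rfloor$ translates of $A$ at mutual distance at least $\zeta$. Let $z_1,\dots,z_n$ be the maxima of $Z_u$ over them. Then
$$\max_EZ_u\ge\sum_iz_i-\sum_{i<j}\min(z_i,z_j).$$
For $s,t$ in different translates, $\Var((X(s)+X(t))/2)$ is bounded away from $1$. So $\E\min(z_i,z_j)\le\E\sqrt{z_iz_j}\to0$ by (G2). As $\MH\ge1$, we get $\limsup_u\E\sup_AZ_u/\MH(u)\le1/n$.

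\underline{\it Ad (iv).} Let $\tau$ be a measurable maximum point of $X$ on $[0,\zeta]^d$, and let $s\in[0,\zeta]^d$. Under $Z_{2u}(s)d\PP$ the field $X-X(s)$ acquires the drift $-u\rho^2(\cdot-s)$. With probability at least $\Pi(u)$ it is then bounded by $y_0/u-u\rho^2(\cdot-s)/2$ on $[0,\zeta]^d$. This forces $\rho(\tau-s)\le\ve_u$. Hence
$$\Pi(u)\le\E\big[\max_EZ_{2u};\ s\in\tau+D_{\ve_u}\big].$$
Integration over $s$ gives the first bound.

For large $u$ we have $D_{2\ve_u}\subset[-\zeta,\zeta]^d$. On $D_{2\ve_u}$ the field $u(X-X(0))$ has variances at most $8y_0$, and its supremum is at most $5y_0$ with probability at least $\Pi(u)$. The second bound follows from (G3). \qed

\medskip\noindent\textbf{Proof of Lemma \ref{moments}.}
For $t_0,\dots,t_k\in E$ let $R$ and $Y$ be the radius and the centre of the smallest ball in $L^2(\PP)$ that contains $X(t_0),\dots,X(t_k)$. The centre is a convex combination $\sum\mu_iX(t_i)$ of those points that lie on the boundary sphere. Hence
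$$R^2=1-\|Y\|_2^2,\qquad\Cov(X(t_i)-Y,Y)=\tfrac12\big(R^2-\|X(t_i)-Y\|_2^2\big)\ge0 .$$
Since $\min_iX(t_i)\le Y$, we have $\E\min_iZ_u(t_i)\le e^{-u^2R^2/2}$. On the other hand, (G1) with $\eta=uY$ and Jensen's inequality give
$$\E\min_iZ_u(t_i)\ge e^{-u^2R^2/2}\exp\big(u\,\E\min_i(X(t_i)-Y)\big)\ge\exp\big(-u^2R^2/2-uR\sqrt{2\ln(k+1)}\big).$$
Thus for each $q>1$
\begin{equation}\label{sand}
(k+1)^{-1/(q^2-1)}e^{-q^2u^2R^2/2}\le\E\min_iZ_u(t_i)\le e^{-u^2R^2/2}.
\end{equation}
Let $W_k(\ve)$ be the measure of $\{(t_0,\dots,t_k)\in E^{k+1}:R\le\ve\}$. By \eqref{mom} and \eqref{sand},
\begin{equation}\label{cake}
m_{k+1}(u)\le\int_0^\infty W_k(s/u)\,se^{-s^2/2}ds .
\end{equation}

\underline{\it Ad (i).} We have $W_k(\ve)\le|E|V(2\ve)^k$. Since $V$ is positive, monotone and bounded, (b) gives $V(s\ve)\le Cs^CV(\ve)$ for all $s\ge1$ and $\ve>0$. Insert these bounds in \eqref{cake}.

\underline{\it Ad (ii).} Define
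$$V^*(\ve)=\sup_{Y'\in L^2(\PP)}\big|\{t\in E:\|X(t)-Y'\|_2\le\ve\}\big|,\qquad\Xi(u)=\sup_{\ve>0}V^*(\ve)e^{-u^2\ve^2/2}.$$
Taking for $Y'$ the value of $X$ at the centre of $E$ gives $V^*(\ve)\ge V(\ve)$ for small $\ve$. So $V(2\ve)\le CV^*(\ve)$ for all $\ve>0$.

\emph{Lower bound.} We claim that $W_k(\ve)\ge cV^*(\ve)^k$, with $c$ independent of $k$ and $\ve$. Let $A$ be one of the sets in the definition of $V^*(\ve)$, and let $s\in A$. Then $A-s\subset D_{2\ve}$. So for $\ve$ below some $\ve_0$, and for $t_0$ in the box concentric with $E$ and of half its size, we have $t_0+A-s\subset E$. By stationarity, $R\le\ve$ whenever $t_1,\dots,t_k\in t_0+A-s$. Hence $W_k(\ve)\ge2^{-d}|E||A|^k$. For $\ve\ge\ve_0$ we have $W_k(\ve)\ge V^*(\ve)^{k+1}\ge V^*(\ve_0)V^*(\ve)^k$. This proves the claim. With \eqref{sand} it gives
\begin{equation}\label{lo}
m_{k+1}(u\sqrt k)\ge c\,(k+1)^{-1/(q^2-1)}\,\Xi(qu)^k .
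\end{equation}

\emph{Upper bound.} We use Maurey's sampling argument \cite{Pis}. Fix $n$ with $q'\coloneqq1+n^{-1/2}<q$. Draw indices $i_1,\dots,i_n$ independently from $(\mu_i)$. The average of the $X(t_{i_l})$ has mean squared distance $R^2/n$ from $Y$. So if $R\le\ve$, then for some choice of indices all the $X(t_i)$ lie within $q'\ve$ of this average.

There are $(k+1)^n$ choices of indices. Fix one, with $n'$ distinct values. The $n'$ selected points have mutual $\rho$-distances at most $2\ve$, so they range over a set of measure at most $|E|V(2\ve)^{n'-1}$. Given these, each other point lies in a set of measure at most $V^*(q'\ve)$. Therefore
$$W_k(\ve)\le C_n(k+1)^n\,V^*(q'\ve)^k\le C_n(k+1)^n\,\Xi(u/q)^k\exp\big(k(q'u\ve/q)^2/2\big).$$
Insert this in \eqref{cake} at the level $u\sqrt k$. The integral converges because $q'<q$, and we get
\begin{equation}\label{up}
m_{k+1}(u\sqrt k)\le C_q(k+1)^n\,\Xi(u/q)^k .
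\end{equation}
Taking $k$th roots in \eqref{lo} and \eqref{up} proves (ii). \qed

\end{document}
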